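\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\allowdisplaybreaks

\title{\bf The modular transformation of multidimensional\\
elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elliptic gamma function satisfies a three-term modular relation. Felder and
Varchenko lifted it to the one-dimensional hypergeometric solutions of the qKZB
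equations, and left the multidimensional case open. We prove a modular relation,
in every dimension, for torus integrals of elliptic gamma functions whose weights
are arbitrary integer vectors occurring in opposite pairs. Under the balancing
condition, an integral with moduli $(\tau,\sigma)$ is an explicit finite sum of
products of two integrals of the same kind, with moduli $(\tau/\sigma,-1/\sigma)$
and $(-\sigma/\tau,-1/\tau)$. A Gaussian version gives the modular relation of
Felder and Varchenko for any number of integration variables. The proof cuts the
torus into polytopes and applies Brion's formula to each of them.
\end{abstract}

\section{Introduction}
We write $e(u)=\exp(2\pi\ii u)$, $\N=\{0,1,2,\ldots\}$ and $\one=(1,\ldots,1)$.
For $\tau,\sigma$ in the upper half plane, the theta function and the elliptic
gamma function are
$$
\theta(u;\tau)=\prod_{j\ge0}\big(1-e(u+j\tau)\big)\big(1-e((j+1)\tau-u)\big),\qquad
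\Gamma(u;\tau,\sigma)=\prod_{j,k\ge0}\frac{1-e((j+1)\tau+(k+1)\sigma-u)}{1-e(u+j\tau+k\sigma)}.
$$
With the moduli of $\Gamma$ omitted, they obey
\begin{equation}\label{eq:basic}
\theta(u+\tau;\tau)=\theta(-u;\tau)=-e(-u)\theta(u;\tau),\quad
\Gamma(u+\sigma)=\theta(u;\tau)\Gamma(u),\quad
\Gamma(u)\Gamma(\tau+\sigma-u)=1.
\end{equation}
We assume in addition that $\im(\tau/\sigma)>0$. Put $L=\Z\tau+\Z\sigma$,
$E(u)=e(u/\tau\sigma)$ and
$$
\Gamma_0(u)=\Gamma(u;\tau,\sigma),\qquad
\Gamma_1(u)=\Gamma\Big(\frac u\sigma;\frac\tau\sigma,-\frac1\sigma\Big),\qquad
\Gamma_2(u)=\Gamma\Big(-\frac u\tau;-\frac\sigma\tau,-\frac1\tau\Big).
$$
These functions have the periods $\omega_0=1$, $\omega_1=\sigma$ and
$\omega_2=-\tau$. The modular relation of the elliptic gamma function
\cite[Theorem 4.1]{FV1} can be written as
\begin{equation}\label{eq:modG}
\Gamma_1(u)\Gamma_2(u+1)=E(R(u))\,\Gamma_0(u),\qquad
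R\Big(u+\frac{\tau+\sigma-1}2\Big)=\frac{u^3}6-\frac{\tau^2+\sigma^2+1}{24}\,u .
\end{equation}

Ito and Forrester \cite{IF} recently evaluated a $q$-Selberg extension of Gasper's
integral, which degenerates to the Askey--Roy type integral of Tarasov and
Varchenko \cite{TV}. Its integrand is that of Gustafson's $BC_n$ integral
multiplied by a pseudo-constant, a quotient of theta functions. Each
pseudo-constant selects a solution of a difference equation of rank one, and the
answer is a product. With more parameters the rank grows, and there is a matrix of
integrals and in general no product formula. One may then ask which properties of
the gamma function this matrix retains.

At the elliptic level, Felder and Varchenko \cite{FV3} suggested that each identity
for $\Gamma$ should have a counterpart for hypergeometric integrals. They found the
counterpart of \eqref{eq:modG} for the one-dimensional case of the integrals of
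\cite{FTV}, which are the elliptic versions of those of \cite{TV}, and they posed
the higher-dimensional case as an open problem. Our aim is to prove the modular
relation in every dimension, and for a much larger class of integrals, which we now
describe.

Let $\chi_1,\ldots,\chi_m\in\Z^n\setminus\{0\}$ span $\R^n$; repetitions are
allowed. Let $a_j,b_j\in\C$ and $c_j=b_j-a_j$. For $r=0,1,2$ and $k\in\Z^m$ put
\begin{equation}\label{eq:int}
\Omega_r^k(x)=\prod_{j=1}^m
\frac{\Gamma_r(\chi_j\cdot x-k_j-b_j)}{\Gamma_r(\chi_j\cdot x-k_j-a_j)},\qquad
\la\varphi\ra_r^k=\int_{[0,\omega_r]^n}\varphi(x)\,\Omega_r^k(x)\,dx_1\cdots dx_n .
\end{equation}
We omit $k$ when $k=0$. The integrals are understood by analytic continuation in
the parameters, as in Appendix \ref{app}. We always assume that the parameters are
{\em nonresonant}. This means that $\Z+L$ contains no $c_j$, and no number
$\sum_{n_j>0}n_ja_j+\sum_{n_j<0}n_jb_j$ where $\sum n_j\chi_j=0$ is a relation of
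minimal support with coprime integer coefficients.

For $\lambda\in\C^n$, let $\mathcal F_\tau(\lambda)$ be the space of meromorphic
functions $f$ on $\C^n$ such that $f(x)\prod_j\theta(\chi_j\cdot x-a_j;\tau)$ is
entire and
$$
f(x+\gamma)=f(x),\qquad f(x+\tau\gamma)=e(-\lambda\cdot\gamma)f(x)\qquad(\gamma\in\Z^n).
$$
The integrals to be transformed are $\la fg\ra_0$, with
$f\in\mathcal F_\tau(\lambda)$ and $g\in\mathcal F_\sigma(\nu)$. The associated
pseudo-constants $\tilde f=e(\lambda\cdot x/\tau)f$ and
$\tilde g=e(\nu\cdot x/\sigma)g$ have period $\tau$ and $\sigma$, respectively, in
each variable. Put
\begin{equation}\label{eq:U}
\begin{split}
U_k(x)&=\sum_{j=1}^m\big(R(\chi_j\cdot x-k_j-a_j)-R(\chi_j\cdot x-k_j-b_j)\big)
-(\sigma\lambda+\tau\nu)\cdot x,\\
M[x]&=\sum_{j=1}^mc_j(\chi_j\cdot x)^2,\qquad
\ell_k(x)=U_k(x)-\tfrac12M[x-\xi],
\end{split}
\end{equation}
where $\xi\in\C^n$ is an auxiliary variable. The quadratic part of $U_k$ is
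$\frac12M$, so $\ell_k$ is affine in $x$. The {\em balancing condition} is $M=0$.
When it holds, $\xi$ plays no role.

The transformed integrals are built from the Kronecker functions
$$
\kappa_r(u;\mu)=\frac{\theta_r'(0)\,\theta_r(u+\mu)}{\theta_r(u)\,\theta_r(\mu)},\qquad
\theta_1(u)=\theta\Big(\frac u\sigma;\frac\tau\sigma\Big),\quad
\theta_2(u)=\theta\Big(-\frac u\tau;-\frac\sigma\tau\Big).
$$
Choose a generic $w\in\R^m$, and call the hyperplanes $\chi_j\cdot x\in w_j+\Z$ of
$\R^n$ {\em walls}. Each vertex $p$ of this arrangement lies on exactly $n$ walls.
Let $B$ be the set of their indices, let $N_B$ be the index in $\Z^n$ of
$\Z B=\sum_{j\in B}\Z\chi_j$, and put
\begin{equation}\label{eq:kpm}
k_j^+=\lceil\chi_j\cdot p-w_j\rceil,\qquad k_j^-=\lfloor\chi_j\cdot p-w_j\rfloor,\qquad
X_j=\chi_j\cdot x-k_j^+-a_j .
\end{equation}
For $\alpha,\beta\in\Z^n$ define numbers $\mu_0$ and $\mu_j$ $(j\in B)$ by the
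expansion
\begin{equation}\label{eq:mu}
\ell_{k^+}(x)+(\tau\alpha+\sigma\beta)\cdot x=\mu_0+\sum_{j\in B}\mu_jX_j .
\end{equation}
Finally, set
\begin{equation}\label{eq:T}
\begin{split}
T(\xi)=\sum_{p}\sum_{\alpha,\beta}\ &
\frac{E(\mu_0)}{(2\pi\ii)^nN_B}\prod_{j\in B}\frac{\theta_2(-c_j)}{\theta_2'(0)}\;
\Big\la \tilde g\;e\Big(-\frac{\alpha\cdot x}\sigma\Big)
\prod_{j\in B}\kappa_1(X_j;-\mu_j)\Big\ra_1^{k^+}\\
&\times\Big\la \tilde f\;e\Big(-\frac{\beta\cdot x}\tau\Big)
\prod_{j\in B}\kappa_2(X_j;\mu_j-c_j)\Big\ra_2^{k^-}.
\end{split}
\end{equation}
Here $p$ runs over representatives of the vertices modulo $\Z^n$, and
$\alpha,\beta$ over representatives of $\Z^n/\Z B$. There are $\sum_BN_B^3$ terms,
where $B$ ranges over the bases among the $\chi_j$.

\begin{thm}\label{thm:1}
Let $f\in\mathcal F_\tau(\lambda)$ and $g\in\mathcal F_\sigma(\nu)$. Suppose that
$M=0$, and that none of the numbers $\mu_j$, $\mu_j-c_j$ $(j\in B)$ in
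\eqref{eq:T} lies in $L$. Then
$$\la fg\ra_0=T .$$
\end{thm}

The condition on the $\mu_j$ holds for generic $\lambda$. Suppose that every $N_B$
is $1$ and that $w$ is small. The vertices can then be taken near $0$, and the
shifts $k^\pm$ only insert quotients of theta functions. By the Cauchy--Binet
formula, the number of terms is
$\det(\sum_j\chi_j\chi_j^{\mathsf T})=\dim\mathcal F_\tau(\lambda)$. As $f$ and $g$
run over bases, Theorem \ref{thm:1} therefore becomes \eqref{eq:modG} with each
gamma function replaced by a square matrix of integrals, and the exponential by a
diagonal matrix.

The choice $f=g=1$ already covers the integrals
$$
\int_{[0,1]^n}\prod_{j=1}^m\Gamma_0(s_j+\chi_j\cdot x)\,\Gamma_0(s_j'-\chi_j\cdot x)\,dx,
\qquad\sum_j(s_j+s_j'-\tau-\sigma)(\chi_j\cdot x)^2=0,
$$
with generic parameters. For another example, let $e_i$ be the unit vectors. Take
$\chi=e_i$ with the pairs $(a_l,-a_l)$, $1\le l\le s$, and $\chi=e_i\pm e_j$ with
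the pair $(h,-h)$. Then $M=0$ reads $a_1+\cdots+a_s+(2n-2)h=0$. If the numerators
of $f$ and $g$ are skew under the Weyl group, we obtain the $BC_n$ elliptic Selberg
integrals of \cite{Ra,IN}, which for six parameters lift Gustafson's integral. At
special values of $\lambda$ such as occur here, single terms of $T$ can be
singular. One then translates the numerator of $f$ and passes to the limit.

When $M\ne0$, a Gaussian average over $\xi$ is needed. Suppose that
\begin{equation}\label{eq:M}
M=hM_0,\qquad M_0\mbox{ a real positive semidefinite form},\qquad\im(h/\tau\sigma)<0 ,
\end{equation}
and let $V\subset\R^n$ be the orthogonal complement of the radical of $M_0$. We
call $\xi_0\in\C^n$ {\em admissible} for a formula if there is $\varepsilon>0$ such
that the second argument $\mu$ of every Kronecker function in it satisfies
\begin{equation}\label{eq:adm}
\mathrm{dist}(\mu,L)\ge\varepsilon(1+|\xi|)^{-2}\qquad(\xi\in\xi_0+V).
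\end{equation}
For an argument independent of $\xi$ this says that $\mu\notin L$. Any other
argument moves along a line parallel to $h$. A strip contains $O(t)$ points of $L$
of modulus at most $t$, so by the Borel--Cantelli lemma such an argument satisfies
\eqref{eq:adm} for almost all $\xi_0$.

\begin{thm}\label{thm:2}
Let $f\in\mathcal F_\tau(\lambda)$ and $g\in\mathcal F_\sigma(\nu)$. Assume
\eqref{eq:M}, and let $\xi_0$ be admissible for \eqref{eq:T}. Then
$$
\la fg\ra_0\int_VE\big(-\tfrac12M[\xi]\big)\,d\xi=\int_{\xi_0+V}T(\xi)\,d\xi .
$$
\end{thm}

Theorem \ref{thm:1} is the case $M_0=0$, in which $V$ is a point. The problem of
Felder and Varchenko concerns a form $M$ of rank one. Let $z_l,\Lambda_l\in\C$
$(1\le l\le s)$ satisfy $\sum_l\Lambda_l=2n$, and take
\begin{equation}\label{eq:A}
\begin{split}
&\chi=e_i\ \mbox{ with the pairs }\
(a_l,b_l)=(z_l-\tfrac12h\Lambda_l,\ z_l+\tfrac12h\Lambda_l),\quad c_l=h\Lambda_l,\\
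&\chi=e_i-e_j\ \ (i<j)\ \mbox{ with the pair }\ (h,-h).
\end{split}
\end{equation}
Then $M[x]=2h(x_1+\cdots+x_n)^2$. For periods $\omega,\omega'$, let $[u]$ be the
multiple of $e(-u/2\omega)\theta(u/\omega;\omega'/\omega)$ with derivative $1$ at
$u=0$. Put $\zeta(u)=[u+h]/[u]$, $r_l(u)=[u-b_l]/[u-a_l]$ and
$\Xi(x)=\prod_{i<j}\zeta(x_j-x_i)^{-1}$. For $J=(j_1,\ldots,j_s)\in\N^s$ with sum
$n$, define
\begin{align*}
\epsilon_l&=\sum_{k<l}(j_kh-\tfrac12c_k)-\sum_{k>l}(j_kh-\tfrac12c_k),\\
W_J^{\omega,\omega'}(x;\lambda)&=\Xi(x)\sum_{I_1,\ldots,I_s}\prod_{l=1}^s\prod_{i\in I_l}
\bigg(\frac{[x_i-z_l+\lambda-\epsilon_l]}{[x_i-a_l]}
\prod_{k<l}\Big(r_k(x_i)\prod_{i'\in I_k}\zeta(x_i-x_{i'})\Big)\bigg),\\
\varrho_J(\lambda)&=\frac12\sum_{l=1}^sj_l\Big((\lambda-z_l-\epsilon_l)^2-a_l^2
+\sum_{k<l}(b_k^2-a_k^2)-\frac{j_l-1}2h^2\Big),\\
Q_J^{\omega,\omega'}(\mu)&=\prod_{l=1}^s\prod_{i=0}^{j_l-1}
\frac{[(i+1)h]\,[ih-c_l]}{[h]\,[\mu+\epsilon_l+ih-\frac12c_l]\,[\mu+\epsilon_l-ih+\frac12c_l]}.
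\end{align*}
The sum in $W_J$ is over the decompositions of $\{1,\ldots,n\}$ into sets with
$|I_l|=j_l$. Reversing the order of the indices $1,\ldots,s$ gives
$\check W_J$ and $\check\varrho_J$. With $h=-2\eta$, the functions $W_J$,
$\check W_J$ and $Q_J$ are the weight functions, mirror weight functions and
Shapovalov form of \cite{FV2}. Up to rescaling and an exponential prefactor, the
universal hypergeometric solution of the qKZB equations at our three pairs of
moduli has the entries
\begin{gather*}
u^{(0)}_{IJ}(\lambda,\mu)=\la W_I^{1,\tau}(\lambda)\check W_J^{1,\sigma}(\mu)\ra_0,\qquad
u^{(1)}_{IJ}(\lambda,\mu)=\la W_I^{\sigma,\tau}(\lambda)\check W_J^{\sigma,-1}(\mu)\ra_1,\\
u^{(2)}_{IJ}(\lambda,\mu)=\la W_I^{-\tau,1}(\lambda)\check W_J^{-\tau,\sigma}(\mu)\ra_2 .
\end{gather*}

\begin{thm}\label{thm:3}
Let $n,s\ge1$ and $\im(h/\tau\sigma)<0$. For $\lambda,\nu\in\C$ put
$\mu_*=\sigma\lambda+\tau\nu+\sum_lc_lz_l$. Then
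\begin{equation*}
\begin{split}
&e\Big(\frac{\varrho_I(\lambda)}\tau+\frac{\check\varrho_K(\nu)}\sigma\Big)\,
u^{(0)}_{IK}(\lambda,\nu)\\
&\qquad=C\int E\Big(-\frac{(\mu+\mu_*)^2}{4h}\Big)\sum_J
E(-\check\varrho_J(\mu))\,Q_J^{\sigma,\tau}(\mu)\,
u^{(2)}_{IJ}(\lambda,\mu)\,u^{(1)}_{JK}(-\mu,\nu)\,d\mu ,
\end{split}
\end{equation*}
where the integral is over almost any line with direction $h$, and
$$
C=\frac{(-1)^nE(\psi)}{(2\pi\ii)^n\,n!}\,\frac{\sqrt{2\ii h/\tau\sigma}}{2h},\qquad
\psi=U_\one(0)-\frac{n(n+1)}2h\tau .
$$
The square root is the one with positive real part.
\end{thm}

The parameters \eqref{eq:A} are nonresonant for generic $h,z_l,\Lambda_l$. For
$n=1$, Theorem \ref{thm:3} is the first modular relation of \cite[Section 3]{FV3},
whose $(\tau,p)$ is our $(-1/\tau,-\sigma/\tau)$. The second relation there
corresponds to reversing the order of the $z_l$. We do not treat the heat equation
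or the inversion formula of \cite{FV3}, nor integrands whose gamma functions cannot
be arranged in pairs of opposite weight.

For comparison, van Diejen and Spiridonov \cite{DS} used \eqref{eq:modG} under the
integral sign. This leads to a single integral containing both $\Gamma_1$ and
$\Gamma_2$, whereas Theorem \ref{thm:1} separates them. Balanced integrals are
superconformal indices in physics \cite{DO}. A three-term modular property of such
partition functions was proposed by Gadde \cite{Ga} and developed in \cite{JLLL},
by working with the separate contributions to a residue expansion. The
factorization into holomorphic blocks \cite{BDP,NP} is a related phenomenon. We
know of no earlier proof of a finite bilinear modular identity between
multidimensional integrals, apart from cases with a product evaluation. Products of
Kronecker functions attached to cones appear in the cocycles of \cite{BCG}. When
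all $N_B=1$, the functions inserted in \eqref{eq:T} have the form of the hypertoric
elliptic stable envelopes of \cite{AO}.

In Section \ref{sec:2} we reduce Theorems \ref{thm:1} and \ref{thm:2} to Lemma
\ref{lem:key}. Section \ref{sec:3} gives an elliptic form of Brion's formula, which
is used in Section \ref{sec:4} to prove that lemma. Section \ref{sec:5} deduces
Theorem \ref{thm:3}. Appendix \ref{app} supplies the analytic continuation.

\section{Chamber decomposition and steps to prove Theorem \ref{thm:2}}\label{sec:2}
We shall use the following properties of the Kronecker functions. The function
$\kappa_1(u;\mu)$ is symmetric in $u$ and $\mu$. In $u$ it has period $\sigma$ and
simple poles on $L$, with residue $1$ at $0$. Moreover
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_1(u+\tau;\mu)=e(-\mu/\sigma)\kappa_1(u;\mu),\qquad
\kappa_1(-u;-\mu)=-\kappa_1(u;\mu),\\
\kappa_2(u;\mu)=E(\mu u)\kappa_1(u;\mu).
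\end{gathered}
\end{equation}
The last identity holds because both sides have the same multipliers, poles and
residues.

The walls cut $\R^n$ into {\em chambers}. These are the polytopes
$$P_k=\{x\in\R^n\mid k_j-1\le\chi_j\cdot x-w_j\le k_j\ (1\le j\le m)\}\qquad(k\in\Z^m)$$
that have nonempty interior. We use a different factorization of the integrand on
each chamber. Put $F_k=\tilde g\,\Omega_1^k$ and
$G_k=\tilde f\,\Omega_2^{k-\one}$. Since $\Gamma_0$ has period $1$, the relation
\eqref{eq:modG} gives, for every $k$,
\begin{equation}\label{eq:Psi}
\Psi(x):=E\big(-\tfrac12M[x-\xi]\big)f(x)g(x)\Omega_0(x)=E(\ell_k(x))F_k(x)G_k(x).
\end{equation}
Let $\mu^k\in\C^n$ be the gradient of $\ell_k$, and set
\begin{equation}\label{eq:H}
H_k(x,y)=E(\ell_k(y))F_k(x)G_k(y)=\Psi(y)F_k(x)/F_k(y).
\end{equation}
We have $\Gamma_1(u-1)=\theta_1(u)\Gamma_1(u)$ and
$\Gamma_2(u+1)=\theta_2(u)\Gamma_2(u)$. Raising $k_j$ by one therefore has the
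effect
\begin{equation}\label{eq:cross}
\mu^k\to\mu^k-c_j\chi_j,\qquad
H_k\to H_k\,\frac{\rho_j(\chi_j\cdot x-k_j)}{\rho_j(\chi_j\cdot y-k_j)},\qquad
\rho_j(u)=\frac{\theta_1(u-b_j)}{\theta_1(u-a_j)}.
\end{equation}
Here $\rho_j(u+\sigma)=\rho_j(u)$ and $\rho_j(u+\tau)=e(c_j/\sigma)\rho_j(u)$.

Let $P$ be a simple polytope, and let $\delta_1,\ldots,\delta_n\in\Z^n$ be outward
normals of the facets at a vertex $p$. They span a lattice of some index $N$. For
$t,\mu\in\C^n$ define
\begin{equation}\label{eq:S}
S_{P,p}(t;\mu)=\frac1N\sum_{\alpha,\beta}e\Big(-\frac{\alpha\cdot t}\sigma\Big)
\prod_{i=1}^n\kappa_1(\delta_i\cdot t;-\mu_i),\qquad
\mu+\tau\alpha+\sigma\beta=\sum_i\mu_i\delta_i,
\end{equation}
where $\alpha,\beta$ run over $\Z^n/\sum_i\Z\delta_i$. By \eqref{eq:kappa} the
terms do not depend on the representatives. Also, $E(\mu\cdot y)S_{P,p}(x-y;\mu)$
has period $\sigma$ in each $x_i$ and period $\tau$ in each $y_i$.

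For the sake of Section \ref{sec:5} we allow certain nongeneric $w$. We take the
normals of the chambers among the $\pm\chi_j$, and assume only the following.
\begin{itemize}
\item[(W)] No two walls coincide, and all chambers are simple. If two chambers at a
vertex $p$ share a facet with normal $\pm\chi_j$, then their other normals at $p$
agree modulo $\Z\chi_j$.
\end{itemize}
This holds for generic $w$. For a vertex $p$, with $k^\pm$ as in \eqref{eq:kpm},
put
\begin{align}
K_p(x,y)&=\sum_{P_k\ni p}H_k(x,y)\,S_{P_k,p}(x-y;\mu^k),\label{eq:K}\\
\Delta_p(x,y)&=\prod_{j=1}^m\Gamma_1(\chi_j\cdot x-k_j^+-b_j)\,\Gamma_1(a_j+k_j^--\chi_j\cdot x)\nonumber\\
&\qquad\times\Gamma_2(\chi_j\cdot y-k_j^--b_j)\,\Gamma_2(a_j+k_j^+-\chi_j\cdot y).\label{eq:Delta}
\end{align}

\begin{lem}\label{lem:key}
Assume {\rm(W)} and \eqref{eq:M}, and let $\xi_0$ be admissible for \eqref{eq:K}.
\begin{itemize}
\item[\rm(1)] $K_p/\Delta_p$ is entire in $(x,y)$. Hence Lemma \ref{lem:cont}
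defines the integral $\iint K_p$ over $x\in[0,\sigma]^n$, $y\in[0,-\tau]^n$.
\item[\rm(2)] With $p$ running over representatives of the vertices modulo $\Z^n$,
\begin{equation}\label{eq:key}
\la fg\ra_0\int_VE\big(-\tfrac12M[\xi]\big)\,d\xi
=\frac1{(2\pi\ii)^n}\int_{\xi_0+V}\Big(\sum_p\iint K_p\Big)d\xi .
\end{equation}
\end{itemize}
\end{lem}

We prove this in Section \ref{sec:4}. For generic $w$, the variables $x$ and $y$ in
$K_p$ are separated by the following form of Fay's identity.

\begin{lem}\label{lem:fay}
Let $c,\mu,\mu-c\notin L$, and put $\vartheta_r(X)=\theta_r(X-c)/\theta_r(X)$. Then
$$
E(\mu Y)\vartheta_2(Y)\Big(\kappa_1(X-Y;-\mu)
-\frac{\vartheta_1(X)}{\vartheta_1(Y)}\kappa_1(X-Y;c-\mu)\Big)
=\frac{\theta_2(-c)}{\theta_2'(0)}\,\kappa_1(X;-\mu)\,\kappa_2(Y;\mu-c).
$$
\end{lem}
\proof
Let $d_r=\theta_r(-c)/\theta_r'(0)$ be the residue of $\vartheta_r$ at $0$. As a
function of $X$, the bracket has the multipliers of $\kappa_1(X;-\mu)$, and its
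residue at $X=Y$ vanishes. It is therefore $\kappa_1(X;-\mu)$ times its residue at
$X=0$, which is $d_1\kappa_1(Y;\mu-c)/\vartheta_1(Y)$. The function
$E(cY)\vartheta_2(Y)/\vartheta_1(Y)$ is elliptic and entire, so it equals
$d_2/d_1$. Now use \eqref{eq:kappa}.
\qed

\medskip\noindent
{\em Proof of Theorems \ref{thm:1} and \ref{thm:2}.}
Let $w$ be generic. The $2^n$ chambers at $p$ are obtained from $P_{k^+}$ by
raising $k_j$ by one for $j$ in a subset of $B$. Each such step changes the normal
$\chi_j$ into $-\chi_j$. Write $Y_j=\chi_j\cdot y-k_j^+-a_j$, and let
$\vartheta_{r,j}$ be $\vartheta_r$ with $c=c_j$. By \eqref{eq:cross},
\begin{align*}
K_p=\frac{H_{k^+}}{N_B}\sum_{\alpha,\beta}&e\Big(-\frac{\alpha\cdot(x-y)}\sigma\Big)\\
&\times\prod_{j\in B}\Big(\kappa_1(X_j-Y_j;-\mu_j)
-\frac{\vartheta_{1,j}(X_j)}{\vartheta_{1,j}(Y_j)}\kappa_1(X_j-Y_j;c_j-\mu_j)\Big).
\end{align*}
We have $k_j^-=k_j^+$ for $j\in B$, and $k_j^-=k_j^+-1$ otherwise. Together with
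\eqref{eq:mu} this gives
$$
H_{k^+}\,e\Big(\frac{\alpha\cdot y}\sigma\Big)
=E(\mu_0)\,\tilde g(x)\Omega_1^{k^+}(x)\,\tilde f(y)\Omega_2^{k^-}(y)\,
e\Big(-\frac{\beta\cdot y}\tau\Big)\prod_{j\in B}E(\mu_jY_j)\vartheta_{2,j}(Y_j).
$$
By Lemma \ref{lem:fay}, $(2\pi\ii)^{-n}\sum_p\iint K_p=T(\xi)$. So \eqref{eq:key} is
Theorem \ref{thm:2}, which contains Theorem \ref{thm:1}.
\qed

\section{Kronecker functions and Brion's formula}\label{sec:3}
We keep the notation of \eqref{eq:S}. For a simple polytope $P$ and $v\in\C^n$,
Brion's formula \cite{Br} (see also \cite{Ba}) states that
\begin{equation}\label{eq:brion}
\int_P\exp(v\cdot x)\,dx=\sum_p\frac{\exp(v\cdot p)}{N\,v_1\cdots v_n}.
\end{equation}
Here, at each vertex $p$, we expand $v=\sum_iv_i\delta_i$ and assume that all $v_i$
are nonzero.

\begin{lem}\label{lem:brion}
Let $F$ be holomorphic near $P+\sigma\R^n$, with period $\sigma$ in each variable.
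Let $G$ be holomorphic near $P+\tau\R^n$, with period $\tau$ in each variable. If
no $\mu_i$ in \eqref{eq:S} lies in $L$, then
$$
\int_PE(\mu\cdot x)F(x)G(x)\,dx=\frac1{(2\pi\ii)^n}\sum_p
\int_{p+[0,\sigma]^n}\!\!dx\int_{p+[0,-\tau]^n}\!\!dy\;
E(\mu\cdot y)F(x)G(y)\,S_{P,p}(x-y;\mu).
$$
\end{lem}
\proof
We first show that for $p\in\R$ and $\mu\in\C\setminus L$,
\begin{equation}\label{eq:one}
\int_p^{p+\sigma}du\int_p^{p-\tau}dv\;E(\mu v)\,\kappa_1(u-v;-\mu)
=\frac{\tau\sigma}\mu E(\mu p).
\end{equation}
The difference $u-v$ sweeps out a period parallelogram of $L$, so the integral
converges absolutely. For $v$ in the interior of its segment, the $u$-integral is a
constant $A$. Moving the $u$-contour by $-\tau$ multiplies $A$ by $e(-\mu/\sigma)$
and crosses one pole. Hence $A\,(e(-\mu/\sigma)-1)=2\pi\ii$. The remaining
$v$-integral equals $\tau\sigma E(\mu p)(e(-\mu/\sigma)-1)/2\pi\ii\mu$, and
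\eqref{eq:one} follows.

In the general case, the $(\alpha,\beta)$ term of $E(\mu\cdot y)S_{P,p}(x-y;\mu)$ is
$$
\frac1N\,e\Big(-\frac{\alpha\cdot x}\sigma-\frac{\beta\cdot y}\tau\Big)
\prod_{i=1}^nE(\mu_i\,\delta_i\cdot y)\,\kappa_1(\delta_i\cdot(x-y);-\mu_i).
$$
The product is the pullback of $n$ integrands of type \eqref{eq:one} under the
coverings of tori $x\mapsto(\delta_i\cdot x)_i$ and $y\mapsto(\delta_i\cdot y)_i$.
These coverings preserve Haar measure, so the kernel is integrable. The Fourier
series of $F$ and $G$ converge uniformly on $P+\sigma\R^n$ and $P+\tau\R^n$. We may
therefore assume that $F=e(\alpha_0\cdot x/\sigma)$ and $G=e(\beta_0\cdot y/\tau)$.

Averaging over the deck groups kills all terms but the one in the class of
$(\alpha_0,\beta_0)$, and we take this pair as its representative. By
\eqref{eq:one}, the vertex $p$ contributes
$$
\frac1N\,E\big((\mu+\tau\alpha_0+\sigma\beta_0)\cdot p\big)
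\prod_{i=1}^n\frac{\tau\sigma}{2\pi\ii\,\mu_i}.
$$
The assertion is now \eqref{eq:brion} with
$v=2\pi\ii(\mu+\tau\alpha_0+\sigma\beta_0)/\tau\sigma$.
\qed

\section{Auxiliary parameters and the proof of Lemma \ref{lem:key}}\label{sec:4}
Lemma \ref{lem:brion} applies to \eqref{eq:Psi} only when the poles of $F_k$ and
$G_k$ avoid the tubes over $P_k$. This can conflict with the prescribed value of
$M$. We therefore embed the given integral in a larger family.

For each $j$, adjoin $D$ further pairs $(a_{jl},b_{jl})$, $1\le l\le D$, which share
the vector $\chi_j$, the walls and the label $k_j$. Write
$(a_{j0},b_{j0})=(a_j,b_j)$. The products in $\Omega_r^k$ and $\rho_j$, and the sum
in $U_k$, now extend over all pairs. Let $\mathcal A$ be the affine space of
parameters on which each $\sum_{l\ge0}(b_{jl}-a_{jl})$ equals the original $c_j$.
The form $M$ is constant on $\mathcal A$.

Let $\hat f=f\prod_j\theta(\chi_j\cdot x-a_j;\tau)$ and
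$\hat g=g\prod_j\theta(\chi_j\cdot x-a_j;\sigma)$ be the original numerators. On
$\mathcal A$ we use the functions
$$
f(x)=\frac{\hat f(x+x_0)}{\prod_j\theta(\chi_j\cdot x-a_{j0};\tau)},\qquad
g(x)=\frac{\hat g(x)}{\prod_j\theta(\chi_j\cdot x-a_{j0};\sigma)},
$$
and let $\lambda,\nu$ be given by their multipliers. Moving in $\mathcal A$ changes
$\mu^k$ by a vector that is polynomial in the parameters and independent of $k$ and
$\xi$. The translation $x_0$ adds $\sum_j(\chi_j\cdot x_0)\chi_j$ to $\lambda$, and
this linear map of $x_0$ is invertible. So there is a unique polynomial $x_0$ on
$\mathcal A$ for which all $\mu^k$ keep their original values. With this choice,
\eqref{eq:Psi}--\eqref{eq:cross} and the admissibility of $\xi_0$ hold throughout
$\mathcal A$. The original data are recovered at the points
\begin{equation}\label{eq:target}
(a_{j0},b_{j0})\mbox{ as originally given},\qquad a_{jl}=b_{jl}=z_{jl}\quad(l\ge1),
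\end{equation}
where the $z_{jl}$ are arbitrary.

Put $a^*_{j0}=a_{j0}$, and $a^*_{jl}=a_{jl}+\tau+\sigma$ for $l\ge1$. By
\eqref{eq:basic}, up to entire periodic factors that depend holomorphically on the
parameters,
\begin{equation}\label{eq:poles}
\begin{split}
fg\,\Omega_0&\sim\prod_{j,l}\Gamma_0(\chi_j\cdot x-b_{jl})\,\Gamma_0(a^*_{jl}-\chi_j\cdot x),\\
F_k&\sim\prod_{j,l}\Gamma_1(\chi_j\cdot x-k_j-b_{jl})\,\Gamma_1(a^*_{jl}+k_j-1-\chi_j\cdot x),\\
G_k&\sim\prod_{j,l}\Gamma_2(\chi_j\cdot x-k_j+1-b_{jl})\,\Gamma_2(a^*_{jl}+k_j-\chi_j\cdot x).
\end{split}
\end{equation}
Accordingly, $\Delta_p$ now denotes the product \eqref{eq:Delta} taken over all
pairs $(a^*_{jl},b_{jl})$.

\medskip\noindent
{\em Step 1. Cancellation of poles.}
A chamber $P_k\ni p$ has $k_j^+\le k_j\le k_j^-+1$ for all $j$. By
\eqref{eq:poles}, $H_k/\Delta_p$ is therefore entire. The only possible poles of
$K_p/\Delta_p$ are simple ones along $\chi_j\cdot(x-y)\in L$, for a wall $j$ through
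$p$. The chambers that contribute to such a pole come in pairs sharing a facet on
this wall.

By (W), the two chambers of a pair have normals $\chi_j,\delta_2,\ldots,\delta_n$
and $-\chi_j,\delta_i+n_i\chi_j$ $(i\ge2)$, with $n_i\in\Z$. These span the same
lattice. Let $k$ be the label of the first chamber. Put $t_1=\chi_j\cdot(x-y)$,
$t_i=\delta_i\cdot(x-y)$ and $v=\chi_j\cdot y-k_j$. By \eqref{eq:cross}, the two
$(\alpha,\beta)$ terms add up to a common factor times
$$
\kappa_1(t_1;-\mu_1)\prod_{i\ge2}\kappa_1(t_i;-\mu_i)
-\frac{\rho_j(v+t_1)}{\rho_j(v)}\,
\kappa_1\Big(t_1;c_j-\mu_1+\sum_{i\ge2}n_i\mu_i\Big)\prod_{i\ge2}\kappa_1(t_i+n_it_1;-\mu_i).
$$
As a function of $t_1$, each term has period $\sigma$ and is multiplied by
$e(\mu_1/\sigma)$ under $t_1\to t_1+\tau$. The residues cancel at $t_1=0$, and hence
on all of $L$. So $K_p/\Delta_p$ is entire. The case $D=0$ is part (1) of the lemma.

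\medskip\noindent
{\em Step 2. Decay in $\xi$.}
For $u$ in a compact set, quasi-periodicity in $\mu$ gives
$$|\theta_1(u)\kappa_1(u;\mu)|\le C\exp(C|\mu|)/\mathrm{dist}(\mu,L).$$
By \eqref{eq:M}, $E(\ell_k(y))$ has Gaussian decay on $\xi_0+V$. It follows from
\eqref{eq:adm} that each function
$$\Delta_p^{-1}H_k\,S_{P_k,p}\prod_j\theta_1(\chi_j\cdot(x-y))$$
is $O(\exp(-\varepsilon'|\xi|^2))$ on $\xi_0+V$ for some $\varepsilon'>0$, locally
uniformly in $x$, $y$ and the parameters. By the maximum principle, the same bound
holds for the entire function $K_p/\Delta_p$.

\medskip\noindent
{\em Step 3. The identity on an open set.}
Let $\mathcal C=\R_{>0}\tau+\R_{>0}\sigma$. Consider the open subset of
$\mathcal A$ on which
\begin{equation}\label{eq:good}
a^*_{jl}-w_j\in\mathcal C,\qquad w_j-b_{jl}\in\mathcal C\qquad\mbox{for all }j,l.
\end{equation}
For each $j$, the only constraint on these $2D+2$ numbers is that their sum be
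$D(\tau+\sigma)-c_j$. The subset is therefore nonempty once $D$ is large.

The function $\Gamma_r(u)$ is holomorphic for $\im(u/\omega_r)>0$. This half plane
contains $\mathcal C$ for $r=0$, contains $\mathcal C-\R_{\ge0}$ for $r=1$, and
contains $\mathcal C+\R_{\ge0}$ for $r=2$. So under \eqref{eq:good}, by
\eqref{eq:poles}, the functions $F_k$ and $G_k$ satisfy the hypotheses of Lemma
\ref{lem:brion} on $P_k$. For the same reason, $\la fg\ra_0$ is an ordinary
integral over $[0,1]^n$, and $\iint K_p$ is an ordinary integral over
$(p+[0,\sigma]^n)\times(p+[0,-\tau]^n)$.

Let $J_{P_k,p}(\xi)$ be $(2\pi\ii)^{-n}$ times the integral of $H_kS_{P_k,p}$ over
this last torus. Lemma \ref{lem:brion} and the definition \eqref{eq:K} give
\begin{equation}\label{eq:two}
\int_P\Psi(x)\,dx=\sum_{p\in P}J_{P,p}(\xi),\qquad
\frac1{(2\pi\ii)^n}\iint K_p=\sum_{P\ni p}J_{P,p}(\xi).
\end{equation}
Translate $x$, $y$ and $\xi$ by $\gamma\in\Z^n$, and each $k_j$ by
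$\chi_j\cdot\gamma$. This leaves $\Psi$ and $\mu^k$ unchanged and multiplies $F_k$
by a constant. By \eqref{eq:H},
$$J_{P+\gamma,p+\gamma}(\xi+\gamma)=J_{P,p}(\xi).$$
Moreover, $J_{P,p}$ is invariant under translations of $\xi$ by $V^\perp$. Hence
$\int_{\xi_0+V}J_{P,p}\,d\xi$, which converges by Step 2, depends only on the class
of $(P,p)$ modulo $\Z^n$.

We sum these finitely many numbers in two ways, using \eqref{eq:two}. Grouping them
by vertices gives the right-hand side of \eqref{eq:key}. Grouping them by chambers
gives the left-hand side, because the chambers tile $\R^n/\Z^n$ and
$\int_{\xi_0+V}E(-\frac12M[x-\xi])\,d\xi$ is independent of $x$ and $\xi_0$. This
proves \eqref{eq:key} under \eqref{eq:good}.

\medskip\noindent
{\em Step 4. Removal of the auxiliary parameters.}
By Lemma \ref{lem:cont} and Step 2, both sides of \eqref{eq:key} are holomorphic on
$\mathcal A$ away from a locally finite family of hyperplanes, indexed by positive
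circuits. We claim that the point \eqref{eq:target} lies on none of them when the
$z_{jl}$ are generic. There are three kinds of circuit.
\begin{itemize}
\item A circuit that involves no auxiliary pair is harmless by nonresonance.
\item A circuit may consist of the two gamma functions of one auxiliary pair. The
sum of their arguments is $\tau+\sigma$ for $r=0$, is $\tau+\sigma-(k_j^+-k_j^-)$
for $r=1$, and is $\tau+\sigma+(k_j^+-k_j^-)$ for $r=2$. After division by
$\omega_r$ it has positive imaginary part, so it gives no pole.
\item Any other circuit contains exactly one gamma function of some auxiliary pair.
Its sum then depends nontrivially on $z_{jl}$.
\end{itemize}
In particular, none of the hyperplanes contains $\mathcal A$, so their complement in
$\mathcal A$ is connected. The identity of Step 3 therefore extends to the point
\eqref{eq:target}. There the auxiliary factors cancel, and we obtain part (2) of
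Lemma \ref{lem:key}.
\qed

\section{Weight functions and the proof of Theorem \ref{thm:3}}\label{sec:5}
In this section $[u]$, $\zeta$, $r_l$ and $\Xi$ refer to the periods
$(\sigma,\tau)$ unless others are shown. We apply Lemma \ref{lem:key} to the data
\eqref{eq:A}, with $f=W_I^{1,\tau}(\lambda)$ and $g=\check W_K^{1,\sigma}(\nu)$. Put
$$\mathbf c=\frac12\sum_{j=1}^mc_j\chi_j=nh\one-h\sum_{i<j}(e_i-e_j).$$
Reading off multipliers shows that $f\in\mathcal F_\tau(\lambda\one-\mathbf c)$ and
$g\in\mathcal F_\sigma(\nu\one-\mathbf c)$. By Jacobi's transformation, replacing
$(\omega,\omega')$ by $\pm(\omega',-\omega)$ multiplies $[u]$ by
$e(u^2/2\omega\omega')$. Consequently
\begin{equation}\label{eq:Wmod}
W_J^{\omega',-\omega}(x;\lambda)=W_J^{-\omega',\omega}(x;\lambda)
=e\Big(\frac{(\lambda\one-\mathbf c)\cdot x+\varrho_J(\lambda)}{\omega\omega'}\Big)
W_J^{\omega,\omega'}(x;\lambda),
\end{equation}
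and the same holds for $\check W_J$ with $\check\varrho_J$. In terms of
$\mu=2h(\xi_1+\cdots+\xi_n)-\mu_*$, the definitions \eqref{eq:U} give
\begin{equation}\label{eq:muA}
\mu^k=\mu\one-\sum_{j=1}^m(k_j-\tfrac12)c_j\chi_j,\qquad
\ell_\one(y)=U_\one(0)-\frac{(\mu+\mu_*)^2}{4h}+(\mu\one-\mathbf c)\cdot y .
\end{equation}

Choose $0<w_1<\cdots<w_s<1$, and use the walls $x_i\in w_l+\Z$ and $x_i-x_j\in\Z$.
The vertices modulo $\Z^n$ correspond to the decompositions $(I_1,\ldots,I_s)$ of
$\{1,\ldots,n\}$, by $p_i=w_l$ for $i\in I_l$. A chamber at $p$ is given by a total
order on each set $I_l\cup\{0\}$, where $0$ marks the position of $w_l$. Its normals
are the vectors $e_{i'}-e_i$ with $i'$ immediately preceding $i$, where $e_0=0$.
Thus (W) holds, and every index $N$ in \eqref{eq:S} is $1$. The second argument of
each Kronecker function is a nonzero integer multiple of $\mu$ plus a constant, so
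almost every line is admissible.

The labels of the chambers at $p$ satisfy $k_j\in\{0,1\}$. Also
$\rho_j(u)=e(-c_j/2\sigma)[u-b_j]/[u-a_j]$, and $\sum_{j=1}^mc_j=n(n+1)h$. Starting
from $H_\one$ and using \eqref{eq:cross} and \eqref{eq:muA}, we find
\begin{equation}\label{eq:KA}
\begin{split}
K_p={}&E\Big(\psi-\frac{(\mu+\mu_*)^2}{4h}\Big)A_1(x)A_2(y)
\prod_{l=1}^sZ_l(x_{I_l},y_{I_l};\mu+\epsilon_l)\\
&\times\prod_{k<l}\Big(\prod_{i\in I_l}r_k(x_i)\prod_{i'\in I_k}r_l(y_{i'})
\prod_{i\in I_l,\,i'\in I_k}\zeta(x_i-x_{i'})\zeta(y_{i'}-y_i)\Big),
\end{split}
\end{equation}
where
$$A_1(x)=\tilde g(x)\Omega_1(x)\Xi(x),\qquad
A_2(y)=E((\mu\one-\mathbf c)\cdot y)\tilde f(y)\Omega_2(y)\Xi(y).$$
To define $Z_l$, label its variables by $1,\ldots,N$, and put $t=x-y$ and $t_0=0$.
Then
\begin{equation}\label{eq:Z}
Z_l(x,y;\mu)=\sum_{\prec}\ \prod_{i\succ0}r_l(x_i)\prod_{i\prec0}r_l(y_i)
\prod_{\substack{i'\prec i\\ i,i'\ne0}}\zeta(x_i-x_{i'})\zeta(y_{i'}-y_i)
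\prod_{i'\lessdot i}\kappa_1\Big(t_{i'}-t_i;\sum_{j\succeq i}m_j\Big).
\end{equation}
The sum is over the total orders of $\{0,\ldots,N\}$, and $i'\lessdot i$ means that
$i'$ immediately precedes $i$. For $i\ge1$,
$$m_i=\mu\mp\tfrac12c_l+h\,\#\{i'\ne0\mid i'\prec i\}-h\,\#\{i'\ne0\mid i'\succ i\},$$
with the upper sign if $i\succ0$, and $m_0=-(m_1+\cdots+m_N)$.

The next lemma is proved by evaluation at a string of points, a device familiar
from \cite{TV,IF}.

\begin{lem}\label{lem:site}
We have
$$
\sum_{\pi\in\mathfrak S_N}Z_l(\pi x,y;\mu)
=\prod_{i=0}^{N-1}\frac{[(i+1)h]\,[ih-c_l]}{[h]\,[ih-\frac12c_l-\mu]\,[ih-\frac12c_l+\mu]}\;
\prod_{i=1}^N\frac{[x_i-z_l-\mu]\,[y_i-z_l+\mu]}{[x_i-a_l]\,[y_i-a_l]} .
$$
\end{lem}
\proof
We may take all parameters generic. By the cancellation in Step 1 of Section
\ref{sec:4}, $Z_l$ has no poles along $t_i-t_{i'}\in L$. It is invariant under
simultaneous permutations of $x$ and $y$, so the left-hand side is symmetric in $x$
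and in $y$ separately. Hence its simple poles along $x_i-x_{i'}\in L$ and
$y_i-y_{i'}\in L$ disappear as well. In every variable, each term of \eqref{eq:Z}
has the multipliers of the right-hand side, and at most one simple pole remains
modulo $L$. The two sides therefore agree up to a constant.

To find it, put $\hat Z=Z_l\prod_i[x_i-a_l][y_i-a_l]$ and $y_i^*=a_l+(i-1)h$. At
$y=y^*$, a term of $\hat Z$ vanishes if $1\succ0$, or if $i+1\succ i$ for some
$i\ge1$. Only the order $N\prec\cdots\prec1\prec0$ remains. Omitting the second
arguments of $\kappa_1$, we get
$$
\hat Z(x,y^*)=\prod_{i=1}^N[x_i-a_l]\,[y_i^*-b_l]\,\kappa_1(t_i-t_{i-1})
\prod_{i<j}\zeta(x_i-x_j)\,\zeta((j-i)h).
$$
The pole of $\kappa_1(t_1)$ is cancelled by $[x_1-a_l]$. For $i\ge2$, the pole of
$\kappa_1(t_i-t_{i-1})$ is cancelled by $\zeta(x_{i-1}-x_i)$.

Now let $x_i\to y^*_{\pi(i)}$. If $\pi\ne\mathrm{id}$, let $i$ be minimal with
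$\pi(i)\ne i$, and put $j=\pi^{-1}(i)>i$. The factor $\zeta(x_{i-1}-x_j)$, or
$[x_j-a_l]$ when $i=1$, is then an uncancelled zero. For $\pi=\mathrm{id}$ the
products telescope, and
$$\hat Z(y^*,y^*)=\prod_{i=0}^{N-1}\frac{[(i+1)h]\,[ih-c_l]}{[h]} .$$
This agrees with the asserted formula.
\qed

\medskip\noindent
{\em Proof of Theorem \ref{thm:3}.}
By \eqref{eq:basic}, the quotient $\Gamma_r(u+h)/\Gamma_r(u-h)$, divided by the two
functions $[u-h]$ belonging to the two moduli of $\Gamma_r$, is a constant multiple
of the even function $\Gamma_r(h+u)\Gamma_r(h-u)$. Together with Jacobi's
transformation, this shows that $A_1$ and $A_2$ are symmetric. In $\iint K_p$ we
may therefore average the other factors of \eqref{eq:KA} over permutations of $x$,
and independently over permutations of $y$.

Average first within each $I_l$, using Lemma \ref{lem:site}. For a vertex with
$|I_l|=j_l$, the full average is then
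$$
\frac{(-1)^nQ_J^{\sigma,\tau}(\mu)}{\prod_lj_l!}\Big(\frac{\prod_lj_l!}{n!}\Big)^2\,
\frac{W_J^{\sigma,\tau}(x;-\mu)\,\check W_J^{\sigma,\tau}(y;\mu)}{\Xi(x)\,\Xi(y)} .
$$
There are $n!/\prod_lj_l!$ such vertices. Applying \eqref{eq:Wmod} to $f$, $g$ and
$\check W_J^{\sigma,\tau}$, we obtain
\begin{align*}
\sum_p\iint K_p={}&\frac{(-1)^n}{n!}\,
E\Big(\psi-\frac{(\mu+\mu_*)^2}{4h}-\sigma\varrho_I(\lambda)-\tau\check\varrho_K(\nu)\Big)\\
&\times\sum_JE(-\check\varrho_J(\mu))\,Q_J^{\sigma,\tau}(\mu)\,
u^{(2)}_{IJ}(\lambda,\mu)\,u^{(1)}_{JK}(-\mu,\nu).
\end{align*}
Here $V=\R\one$, and we use $\mu$ as the integration variable on both sides of
\eqref{eq:key}. Since $\int_{h\R}E(-\mu^2/4h)\,d\mu=2h/\sqrt{2\ii h/\tau\sigma}$,
the theorem follows.
\qed

\appendix
\section{Deformation of the cycle and analytic continuation}\label{app}
Continuations of the kind needed here are standard; see \cite{TV,Ra}. We give a
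proof because we use the location of the poles and a uniform bound. In this
appendix $\tau$ and $\sigma$ are arbitrary points of the upper half plane, so the
result applies to each $\Gamma_r$ after rescaling by $\omega_r$.

Let $\psi_1,\ldots,\psi_N\in\Z^n\setminus\{0\}$. A {\em positive circuit} is a
relation $\sum n_i\psi_i=0$ of minimal support with coprime $n_i\in\N$. Let
$\mathcal U$ be the set of $s\in\C^N$ such that
$\sum n_is_i\notin\Z-\N\tau-\N\sigma$ for every positive circuit. It is the
complement of a locally finite family of hyperplanes.

\begin{lem}\label{lem:cont}
Let $\phi$ be entire and $\Z^n$-periodic. The integral
$$
I(s;\phi)=\int_{[0,1]^n}\phi(x)\prod_{i=1}^N\Gamma(s_i+\psi_i\cdot x;\tau,\sigma)\,dx
\qquad(\im s_i>0)
$$
extends holomorphically to $\mathcal U$. For $s$ in a compact subset of
$\mathcal U$ we have $|I(s;\phi)|\le C\sup_X|\phi|$, where the constant $C$ and the
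compact set $X\subset\C^n$ do not depend on $\phi$.
\end{lem}
\proof
Suppose that a set $A$ of indices supports no positive circuit. By Gordan's theorem
there is $\eta_A\in\R^n$ with $\psi_i\cdot\eta_A\ge1$ for all $i\in A$. Fix $t>0$,
and consider the region $\im s_i>-t$, $|\im x|\le t\max_A|\eta_A|$. In this region
the product of gamma functions is a holomorphic function divided by finitely many
factors $1-y$, where $y=e(s_i+\psi_i\cdot x+j\tau+k\sigma)$ with $j,k\in\N$.

If the indices $i$ occurring in the denominator support a positive circuit, choose
one factor $1-y_i$ for each index of the circuit. The number
$1-\prod_iy_i^{n_i}$ is independent of $x$ and nonzero on $\mathcal U$. It is a
combination of the $1-y_i$ with coefficients polynomial in the $y_i$. So the
integrand splits into terms with fewer factors in the denominator. We repeat this
until, in every term, the set $A$ of remaining indices supports no positive
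circuit.

For such a term and $\im s_i>0$, the cycle can be moved to $[0,1]^n+\ii t\eta_A$
without meeting a pole. On the new cycle, all remaining $y$ satisfy $|y|<1$
whenever $\im s_i>-t$. Since $t$ is arbitrary, this gives both the continuation and
the bound.
\qed

\medskip\noindent
{\bf Remark.} By the bound, $I(s;\phi)$ is holomorphic in any parameters on which
$\phi$ depends holomorphically. The lemma can therefore be applied in $x$ and then
in $y$. By the identity theorem, the value of the integral is unchanged if we
translate or permute the variables, or rewrite the integrand by \eqref{eq:basic},
provided that the parameters lie in the relevant set $\mathcal U$ before and after.

Each integrand in Section 1 is an entire periodic function times
$\prod_j\Gamma_r(\chi_j\cdot x-k_j-b_j)\Gamma_r(a_j+k_j-\chi_j\cdot x)$. The
positive circuits of the vectors $\pm\chi_j$ come from the pairs
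$\{\chi_j,-\chi_j\}$ and from the relations of minimal support among the $\chi_j$.
Nonresonance therefore places the parameters in $\mathcal U$ for every $r$ and $k$,
and Lemma \ref{lem:cont} defines \eqref{eq:int}.

\end{document}
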